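\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\amm}{\widehat{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\renewcommand{\subset}{\subseteq}

\title{Ranks of Average Mixing Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The average mixing matrix of a graph describes the long-term behaviour of the continuous quantum walk on it. We show that for every tree on $n$ vertices this matrix has rank at least $(n+2)/4$. This answers a question of Godsil, Guo and Sinkovic, who asked for a lower bound that grows with $n$. We also construct trees on $n$ vertices for which the rank is at most $(3/10+o(1))n$. Finally, we show that no growing lower bound exists for bipartite graphs: for every large $m$ there is a connected bipartite graph on $2^m$ vertices whose average mixing matrix has rank $2$.
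\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite simple graph with adjacency matrix $A$. The continuous quantum walk on $X$ is given by the unitary matrices $\exp(i\tau A)$, $\tau\in\R$. If the walk starts in a vertex $u$, it is found at time $\tau$ in a vertex $v$ with probability $|\exp(i\tau A)_{uv}|^2$. In general these probabilities do not converge, but their time averages do. The limits are the entries of the \emph{average mixing matrix} $\amm(X)$. If $A=\sum_\theta \theta E_\theta$ is the spectral decomposition and $\circ$ is the entrywise product, then
\[
\amm(X)=\sum_\theta E_\theta\circ E_\theta .
\]

The basic theory of this matrix is due to Godsil \cite{godsil2013}, who showed that it has rank $1$ only for $K_1$ and $K_2$. Coutinho, Godsil, Guo and Zhan \cite{cggz2018} related its rank to the commutant of $A$ and to the automorphisms of $X$. They proved that the rank is at most $\lceil n/2\rceil$ for a bipartite graph on $n$ vertices with simple eigenvalues. Their tables contain graphs of rank $2$ on $3$, $4$, $6$ and $8$ vertices. For a survey see \cite{cg2024}.

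Our main concern is the case of trees. Write
\[
f(n):=\min\{\rk\amm(T)\colon T \text{ a tree on } n \text{ vertices}\}.
\]
Godsil, Guo and Sinkovic \cite{ggs2018} computed $f(n)$ for $n\le 20$ and found an infinite family of trees with simple eigenvalues and rank at most $4n/9$. In the other direction, they proved that a tree with simple eigenvalues and at least five vertices has rank at least $3$. Their paper ends with the question whether there is a non-constant increasing function of $n$ that bounds the rank from below for all trees. To our knowledge, no bound tending to infinity was known, even for trees with simple eigenvalues.

In this paper we answer the question and determine the order of growth of $f$. We show that
\[
\frac{n+2}{4}\ \le\ f(n)\ \le\ \Bigl(\frac{3}{10}+o(1)\Bigr)n
\]
(Theorems \ref{thm:lower} and \ref{thm:upper}). No assumption on the eigenvalues is made. We do not determine the optimal constant. The situation is very different once cycles are allowed. There are arbitrarily large connected bipartite graphs whose average mixing matrix has rank $2$ (Theorem \ref{thm:ranktwo}), and by Godsil's result this is the smallest possible value.

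A few words on the proofs. The rank of $\amm(X)$ is the dimension of $\sum_\theta U_\theta^2$, where $U_\theta^2$ is spanned by the entrywise products of two vectors in the eigenspace $U_\theta$. So we have to estimate dimensions of squares of subspaces. For a tree, we encode a vector orthogonal to these squares by a rational function at each vertex. These functions are even, so their residues account for at most $n/2$ parameters. The coefficients of their double poles are controlled, up to a factor $2$, by eigenvectors supported on two branches. The graphs of rank $2$ need an argument of another kind. They have a large elementary abelian $2$-group of automorphisms, and we use congruences to keep their eigenvalues apart.

The paper is organized as follows. In Section \ref{sec:squares} we express the rank through squares of eigenspaces. Section \ref{sec:rooted} collects facts about resolvents of rooted trees. The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. In Section \ref{sec:ranktwo} we construct the graphs of rank $2$.

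\section{Squares of eigenspaces}
\label{sec:squares}

Let $X$ be a graph. We write $\R^X$ for the space of real functions on its vertices, with standard basis $(e_v)$ and the standard inner product. Functions are multiplied pointwise, and a function on a subgraph is always extended by zero. For a subspace $U\subset\R^X$ let $U^2=\spn(xy\colon x,y\in U)$. With $U_\theta=\ker(\theta-A)$ we define
\[
W(X):=\sum_\theta U_\theta^2\ \subset\ \R^X .
\]
The following is a reformulation of the description of the rank in \cite[\S 4]{cggz2018}.

\begin{prop}
\label{prop:image}
We have $\im\amm(X)=W(X)$. In particular, $\rk\amm(X)=\dim W(X)$.
\end{prop}
\begin{proof}
If $x_1,\dots,x_m$ is an orthonormal basis of $U_\theta$, then $E_\theta\circ E_\theta=\sum_{i,j}(x_ix_j)(x_ix_j)^T$. The image of a sum of positive semidefinite matrices is the sum of their images.
\end{proof}

\begin{rem}
\label{rem:basic}
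(i) The diagonal $\sum_i x_i^2$ of $E_\theta$ lies in $U_\theta^2$. Hence $W(X)$ contains the diagonal of every power of $A$, and in particular the constant function $1$ and the degree function.

(ii) If $X$ is bipartite, changing signs on one colour class maps $U_\theta$ onto $U_{-\theta}$. Therefore $U_\theta^2=U_{-\theta}^2$.
\end{rem}

\begin{example}
\label{ex:path}
Let $X$ be bipartite with $n$ vertices and simple eigenvalues, for example the path $P_n$. Then $W(X)$ is spanned by the squares of the eigenvectors belonging to the $\lceil n/2\rceil$ non-negative eigenvalues. This gives the bound $\rk\amm(X)\le\lceil n/2\rceil$ of \cite{cggz2018}.
\end{example}

\section{Resolvents of rooted trees}
\label{sec:rooted}

In this section and the next, we fix a tree $T$ on $n$ vertices and a root $o$. For a vertex $v$ let $T_v$ be the subtree formed by $v$ and its descendants, let $A_v$ be its adjacency matrix, and let $C(v)$ be the set of children of $v$.

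\begin{dfn}
For an indeterminate $t$ put
\[
g_v:=(t-A_v)^{-1}e_v\in\R(t)^{T_v},\qquad G_v:=g_v(v)\in\R(t).
\]
Let $\Pi_v$ be the set of poles of $G_v$, and let $Z_v:=\bigcup_{w\in C(v)}\Pi_w$.
\end{dfn}

The next lemma is standard, compare \cite{godsil1993}. We include the short proof.

\begin{lem}
\label{lem:green}
Let $v$ be a vertex.
\begin{enumerate}
\item[(i)] $g_v=G_v\cdot\bigl(e_v+\sum_{w\in C(v)}g_w\bigr)$ and $G_v^{-1}=t-\sum_{w\in C(v)}G_w$.
\item[(ii)] We have
\[
g_v=\sum_{\theta\in\Pi_v}\frac{c_{v,\theta}}{t-\theta}\,x_{v,\theta},
\]
where $c_{v,\theta}>0$ and $x_{v,\theta}$ is an eigenvector of $A_v$ with eigenvalue $\theta$ and $x_{v,\theta}(v)=1$.
\item[(iii)] $G_v$ is odd, and every entry of $g_v$ is even or odd. In particular, $\Pi_v=-\Pi_v$.
\item[(iv)] $|\Pi_v|=|Z_v|+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) follows from $(t-A_v)(e_v+\sum_w g_w)=(t-\sum_w G_w)e_v$.

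(ii): If the $F_\theta$ are the spectral projections of $A_v$, then $g_v=\sum_\theta (t-\theta)^{-1}F_\theta e_v$. The entry of $F_\theta e_v$ at $v$ is $\|F_\theta e_v\|^2$.

(iii) follows from (i) by induction, starting at the vertices without children.

(iv): Since all residues are positive, $\sum_w G_w$ has a simple pole at every point of $Z_v$ and no other poles. It vanishes at infinity. So in lowest terms, $t-\sum_w G_w$ has a numerator of degree $|Z_v|+1$. This is the denominator of $G_v$, whose zeros are simple by (ii).
\end{proof}

\begin{dfn}
For $\theta\in Z_v$ let $C(v,\theta):=\{w\in C(v)\colon \theta\in\Pi_w\}$. The pair $(v,\theta)$ is called \emph{shared} if $|C(v,\theta)|\ge 2$.
\end{dfn}

Shared pairs give eigenvectors of the whole tree. This is the classical mechanism behind the theorem of Parter and Wiener on multiple eigenvalues \cite{parter1960,wiener1984}.

\begin{lem}
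\label{lem:shared}
Let $w,w'\in C(v,\theta)$ be different. Then $x_{w,\theta}-x_{w',\theta}$ is an eigenvector of $T$ that vanishes at $o$. Its square is $x_{w,\theta}^2+x_{w',\theta}^2$.
\end{lem}
\begin{proof}
The vector is supported on $T_w\cup T_{w'}$, so it vanishes at $v$ and at $o$. It therefore satisfies the eigenvalue equation at all vertices other than $v$. At $v$ the equation reads $1-1=0$. The last claim holds because $T_w$ and $T_{w'}$ are disjoint.
\end{proof}

We need to count the positive poles. For a set $Z\subset\R$ write $Z^+$ for the set of its positive elements. Let $\nu(T)$ be the largest size of a matching in $T$.

\begin{lem}
\label{lem:count}
$\displaystyle |\Pi_o^+|+\sum_v\sum_{\theta\in Z_v^+}\bigl(|C(v,\theta)|-1\bigr)\le\nu(T)$.
\end{lem}
\begin{proof}
The inner sum equals $\sum_{w\in C(v)}|\Pi_w^+|-|Z_v^+|$. Hence the left-hand side is $\sum_v(|\Pi_v^+|-|Z_v^+|)$. The sets $\Pi_v$ and $Z_v$ are symmetric and $|\Pi_v|=|Z_v|+1$, so exactly one of them contains $0$. The summand for $v$ is $1$ if $0\in Z_v$ and is $0$ otherwise.

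Every $v$ with $0\in Z_v$ has a child $w$ with $0\in\Pi_w$, that is, with $0\notin Z_w$. Choosing one such child for each of these vertices gives a matching.
\end{proof}

\section{The lower bound for trees}
\label{sec:lower}

The goal of this section is the following theorem.

\begin{thm}
\label{thm:lower}
Every tree $T$ on $n$ vertices satisfies
\[
\rk\amm(T)\ \ge\ \frac{n-\nu(T)+1}{2}\ \ge\ \frac{n+2}{4}.
\]
\end{thm}

We write $W=W(T)$ and consider two more subspaces of $\R^T$:
\begin{align*}
S&:=\spn\bigl(x_{w,\theta}^2\colon (v,\theta)\text{ shared},\ w\in C(v,\theta)\bigr),\\
R&:=\spn\bigl(x_{w,\theta}^2+x_{w',\theta}^2\colon (v,\theta)\text{ shared},\ w\ne w'\text{ in } C(v,\theta)\bigr).
\end{align*}
By Lemma \ref{lem:shared} we have $R\subset S\cap W$. We first show that $S+W$ is large, and then that $S$ is not much larger than $R$.

\begin{prop}
\label{prop:large}
$\dim(S+W)\ge n-\nu(T)$.
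\end{prop}
\begin{proof}
For $d\in\R^T$ and a vertex $v$ put
\[
q_v:=\sum_{u\in T_v}d(u)\,g_v(u)^2\in\R(t).
\]
This function depends linearly on $d$. By Lemma \ref{lem:green} it is even and vanishes at infinity. Its poles lie in $\Pi_v$ and have order at most $2$, and the coefficient of $(t-\theta)^{-2}$ is $c_{v,\theta}^2\langle d,x_{v,\theta}^2\rangle$. Since the subtrees $T_w$, $w\in C(v)$, are disjoint, we also get
\begin{equation}
\label{eq:recursion}
q_v=G_v^2\cdot\Bigl(d(v)+\sum_{w\in C(v)}q_w\Bigr).
\end{equation}

Consider the following linear forms in $d$:
\begin{enumerate}
\item[(a)] the residue of $q_o$ at $\theta$, for every $\theta\in\Pi_o^+$;
\item[(b)] for every vertex $v$ and every $\theta\in Z_v^+$, the residues of $q_w$ at $\theta$ for all but one $w\in C(v,\theta)$.
\end{enumerate}
By Lemma \ref{lem:count} there are at most $\nu(T)$ of them. It is therefore enough to show that every $d\in(S+W)^\perp$ on which they all vanish is zero.

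Let $d$ be such a vector. We prove $q_v=0$ for all $v$, starting at the root. Note that an even function has residue $0$ at $t=0$, and that it has no real poles once it has no non-negative ones.

The $x_{o,\theta}$ are eigenvectors of $T$ and $d\perp W$, so $q_o$ has no double poles. By (a) it has no poles at all. Since it vanishes at infinity, $q_o=0$.

Now assume $q_v=0$. Then $d(v)+\sum_{w\in C(v)}q_w=0$ by \eqref{eq:recursion}. Letting $t\to\infty$ shows that
\[
d(v)=0\qquad\text{and}\qquad\sum_{w\in C(v)}q_w=0 .
\]
Let $\theta\in Z_v$ with $\theta\ge0$. Only the summands with $w\in C(v,\theta)$ can have a pole at $\theta$. If there is just one such summand, it has no pole there because the sum is zero. Otherwise $(v,\theta)$ is shared, and $d\perp S$ shows that none of them has a double pole at $\theta$. Their residues vanish too. For $\theta=0$ this holds by evenness. For $\theta>0$ all but one vanish by (b), and they add up to zero. Hence the $q_w$ have no poles, and $q_w=0$ for all $w\in C(v)$.

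By induction $q_v=0$ and $d(v)=0$ for every vertex $v$.
\end{proof}

\begin{prop}
\label{prop:factor}
$\dim S\le 2\dim R$.
\end{prop}
\begin{proof}
Let $R_v\subset S_v$ be the subspaces spanned by those generators of $R$ and $S$ that come from shared pairs $(u,\theta)$ with $u\in T_v$. Their elements are supported on $T_v$. We prove $\dim S_v\le2\dim R_v$ by induction on the size of $T_v$. Put
\[
R':=\bigoplus_{w\in C(v)}R_w,\qquad S':=\bigoplus_{w\in C(v)}S_w ,
\]
so that $\dim S'\le 2\dim R'$.

Among the generators of $R$ that come from shared pairs $(v,\theta)$, choose $y_1,\dots,y_k$ which form a basis of $R_v/R'$. Each $y_i$ is a sum of two generators of $S$. Let $S''$ be the span of $S'$ and these $2k$ summands. For $w\in C(v)$, the restriction of $y_i$ to $T_w$ is zero or one of its two summands, and so it lies in $S''$.

We claim that $S_v=S''$. Let $(v,\theta)$ be shared and $w\in C(v,\theta)$. Pick $w'\ne w$ in $C(v,\theta)$ and write
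\[
x_{w,\theta}^2+x_{w',\theta}^2=r+\sum_{i=1}^k\lambda_iy_i\qquad(r\in R',\ \lambda_i\in\R).
\]
Restrict this equation to $T_w$. The left-hand side becomes $x_{w,\theta}^2$, and the restriction of $r$ lies in $R_w\subset S'$. So $x_{w,\theta}^2\in S''$, which proves the claim. It follows that $\dim S_v\le 2\dim R'+2k=2\dim R_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $R\subset S\cap W$, the two propositions give
\begin{equation}
\label{eq:main}
n-\nu(T)\ \le\ \dim S+\dim W-\dim R\ \le\ \dim W+\dim R .
\end{equation}
All elements of $R$ vanish at $o$, whereas $1\in W$. Hence $\dim R\le\dim W-1$. The theorem follows from Proposition \ref{prop:image} and $\nu(T)\le n/2$.
\end{proof}

In the computations of \cite{ggs2018}, nearly all trees with simple eigenvalues have rank exactly $\lceil n/2\rceil$. Inequality \eqref{eq:main} gives a sufficient condition for this.

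\begin{cor}
Let $T$ be a tree on $n$ vertices with simple eigenvalues, and let $o$ be any vertex. Let $k$ be the number of non-negative eigenvalues whose eigenvector vanishes at $o$. Then
\[
\lceil n/2\rceil-k\ \le\ \rk\amm(T)\ \le\ \lceil n/2\rceil .
\]
\end{cor}
\begin{proof}
By Lemma \ref{lem:shared} and Remark \ref{rem:basic}(ii) we have $\dim R\le k$. Now use \eqref{eq:main} and Example \ref{ex:path}.
\end{proof}

\section{Trees of small rank}
\label{sec:upper}

We now turn to the upper bound for $f(n)$. The trees are obtained by iterating the following operation.

\begin{dfn}
Let $B$ be a rooted tree. Take four copies $B^1,\dots,B^4$ of $B$ and two new adjacent vertices $v,v'$. Join $v$ to the roots of $B^1$ and $B^2$, and join $v'$ to the roots of $B^3$ and $B^4$. We denote the resulting tree by $H(B)$. Its root is the root of $B^1$.
\end{dfn}

Let $B$ have root $o$ and adjacency matrix $A$. For $t\in\R$ let
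\[
L_t(B):=\{x\in\R^B\colon (t-A)x\in\R e_o\}.
\]
If $B$ is attached to another graph at its root, every $t$-eigenvector of the resulting graph restricts to an element of $L_t(B)$. For $x\in L_t(B)$ we define $p(x),s(x)\in\R$ by $p(x)=x(o)$ and $(t-A)x=s(x)e_o$. We call $x$ \emph{hidden} if $p(x)=s(x)=0$.

\begin{lem}
\label{lem:nothidden}
Not every vector in $L_t(B)$ is hidden.
\end{lem}
\begin{proof}
If all vectors in $\ker(t-A)$ vanish at $o$, then $e_o\in\im(t-A)$. So there is $x\in L_t(B)$ with $s(x)=1$.
\end{proof}

\begin{dfn}
We call $B$ \emph{split} if, for every $t\ne\pm1$, the space $L_t(B)$ has a basis of vectors with pairwise disjoint supports, all but one of which are hidden. We fix such bases and write $y_t$ for the basis vector that is not hidden. Letting $t$ range over $\R\smallsetminus\{\pm1\}$, we define subspaces $N(B)\subset M(B)\subset K(B)$ of $\R^B$ as follows. The space $N(B)$ is spanned by the squares of the hidden basis vectors, and
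\[
M(B):=N(B)+\spn\bigl(y_t^2\colon s(y_t)=0\bigr),\qquad K(B):=N(B)+\spn\bigl(y_t^2\bigr).
\]
\end{dfn}

Since the supports are disjoint, $L_t(B)^2\subset K(B)$ for all $t\neq\pm1$.

\begin{prop}
\label{prop:step}
Let $B$ be split, and let $a,b,c$ be the dimensions of $N(B),M(B),K(B)$. Then $H(B)$ is split, and its corresponding dimensions satisfy
\[
a'\le 3a+b,\qquad b'\le 2a+b+c+2,\qquad c'\le a+3c+2 .
\]
\end{prop}
\begin{proof}
Write $H=H(B)$. Fix $t\ne\pm1$ and put $y=y_t$, $p=p(y)$ and $s=s(y)$. The hidden basis vectors of the four copies are hidden vectors of $L_t(H)$. After subtracting a combination of them, an element of $L_t(H)$ equals $\lambda_iy$ on $B^i$ and has some values $\xi,\xi'$ at $v,v'$. A vector of this form lies in $L_t(H)$ if and only if
\begin{equation}
\label{eq:system}
\begin{gathered}
\lambda_2s=\xi,\qquad \lambda_3s=\lambda_4s=\xi',\\
t\xi=\xi'+(\lambda_1+\lambda_2)p,\qquad t\xi'=\xi+(\lambda_3+\lambda_4)p .
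\end{gathered}
\end{equation}
It satisfies the eigenvalue equation at the root of $H$ if and only if $\lambda_1s=\xi$. Its support is disjoint from those of the hidden basis vectors of the copies.

Assume first $s=0$, so that $p\ne0$. Then \eqref{eq:system} says $\xi=\xi'=0$ and $\lambda_1+\lambda_2=\lambda_3+\lambda_4=0$. The solutions are spanned by $(y,-y,0,0)$ and by the hidden vector $(0,0,y,-y)$, which have disjoint supports.

If $s\neq0$, we scale $y$ so that $s=1$. Then \eqref{eq:system} becomes
\[
\lambda_3=\lambda_4=\xi',\qquad \lambda_2=\xi=(t-2p)\xi',\qquad p\lambda_1=\bigl((t-p)(t-2p)-1\bigr)\xi' .
\]
Since $t\ne\pm1$, the last equation is a non-trivial condition on $(\lambda_1,\xi')$. So there is exactly one non-zero solution up to scaling, and by Lemma \ref{lem:nothidden} it is not hidden. If it is an eigenvector, then $\lambda_1=\xi$ and thus $\xi'=(t-2p)\xi$. In this case $\xi^2=(t-2p)\xi\xi'=\xi'^2$, so all four $\lambda_i^2$ are equal.

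This shows that $H$ is split. Abbreviate $N=N(B)$, $M=M(B)$ and $K=K(B)$. For a subspace $Y\subset\R^B$ and $I\subset\{1,2,3,4\}$, let $Y_I$ be the space of vectors that agree with one and the same element of $Y$ on each $B^i$ with $i\in I$ and vanish elsewhere. Put $N_*=N_1+\dots+N_4$ and $E=\spn(e_v,e_{v'})$. The bases found above show that
\begin{align*}
N(H)&\subset N_*+M_{34},\\
M(H)&\subset N_*+M_{12}+M_{34}+K_{1234}+E,\\
K(H)&\subset N_*+K_1+K_2+K_{34}+E .
\end{align*}
We have $N_I\subset N_*$ for all $I$ and $M_{1234}\subset M_{12}+M_{34}$. So the dimensions on the right are at most $4a+(b-a)$, $\ 4a+2(b-a)+(c-b)+2$ and $4a+3(c-a)+2$.
\end{proof}

\begin{example}
\label{ex:H}
Let $B=P_k$, rooted at an end vertex. A vector in $L_t(B)$ is determined by its value at the other end, so $\dim L_t(B)=1$ for all $t$. Hence $B$ is split with $a=0$, $b\le\lceil k/2\rceil$ and $c\le k$.

The tree $H(P_k)$ has $4k+2$ vertices. Solving \eqref{eq:system} together with $\lambda_1s=\xi$, now for all $t$, the same count gives $\rk\amm(H(P_k))\le k+\lceil k/2\rceil+1$. For $k=2$ and $k=4$ this agrees with the values $f(10)=4$ and $f(18)=7$ computed in \cite{ggs2018}.
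\end{example}

\begin{thm}
\label{thm:upper}
$\limsup_{n\to\infty}f(n)/n\le 3/10$.
\end{thm}
\begin{proof}
Fix $i\ge1$. All implied constants below depend only on $i$. Let $B$ be the tree obtained by applying $H$ to $P_k$ a total of $i$ times. It has $4^ik+O(1)$ vertices. By Proposition \ref{prop:step} and Example \ref{ex:H} it is split, and
\[
\dim K(B)\le\gamma_i\,4^ik+O(1),
\]
where $\gamma_i$ is the last entry of $Q^i\,(0,\frac12,1)^T$ for
\[
Q=\frac14\begin{pmatrix}3&1&0\\2&1&1\\1&0&3\end{pmatrix}.
\]

Given a large $n$, choose $k$ maximal such that $B$ has at most $n$ vertices. Attach a path with fewer than $4^i$ vertices to the root of $B$ to get a tree $T$ on $n$ vertices. For $\theta\ne\pm1$, the restriction of $U_\theta^2$ to $B$ lies in $L_\theta(B)^2\subset K(B)$. An eigenvector of a tree is determined by its values at the leaves, and $T$ has $O(1)$ leaves. So $\dim U_{\pm1}^2=O(1)$. Altogether,
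\[
f(n)\le\dim W(T)\le\dim K(B)+O(1)\le\gamma_in+O(1).
\]

The stochastic matrix $Q$ is irreducible and aperiodic, with stationary distribution $\frac15(3,1,1)$. Hence $\gamma_i\to\frac15(0+\frac12+1)=\frac3{10}$ as $i\to\infty$.
\end{proof}

\section{Graphs of rank two}
\label{sec:ranktwo}

In this section we show that Theorem \ref{thm:lower} has no analogue for bipartite graphs.

\begin{thm}
\label{thm:ranktwo}
For every sufficiently large $m$ there is a connected bipartite graph on $2^m$ vertices with simple eigenvalues whose average mixing matrix has rank $2$.
\end{thm}

Let $V$ be a finite vector space over $\F_2$ and let $\chi\colon V\to\{\pm1\}$ be a character. For a function $h$ on $V$ and a subset $D\subset V$ we write
\[
\widehat h(\chi)=\sum_{x\in V}h(x)\chi(x),\qquad \chi(D)=\sum_{x\in D}\chi(x).
\]
If $D$ is an affine subspace, then $\chi(D)\in\{0,\pm|D|\}$. On $\F_2^{2k}$ the function $\beta(x)=(-1)^{x_1x_2+\dots+x_{2k-1}x_{2k}}$ satisfies $\widehat\beta(\chi)=\pm2^k$ for every $\chi$. Functions with values $\pm1$ and this property are called \emph{bent} \cite{rothaus1976}. By translation they exist on every affine space of even dimension. The next lemma is a variant of the Maiorana--McFarland construction \cite{mcfarland1973}.

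\begin{lem}
\label{lem:label}
Let $V_0$ be an $\F_2$-vector space with $r\ge2$ elements, and let $Y=\F_2^{5r}$. There is a function $h\colon V_0\oplus Y\to\{\pm1\}$ such that $\widehat h$ has no zeros and $|\widehat h(\chi)|$ determines $\chi|_{V_0}$.
\end{lem}
\begin{proof}
Let $\psi_0=1,\psi_1,\dots,\psi_{r-1}$ be the characters of $V_0$. Choose pairwise disjoint affine subspaces $Y_i\subset Y$ of dimension $2(r+i)$ for $0\le i<r$, and bent functions $\beta_i$ on them. Put $h(x,y)=\psi_i(x)\beta_i(y)$ for $y\in Y_i$, and $h(x,y)=1$ for all other $y$.

For a character $\chi=(\psi_i,\eta)$, summing over $x$ first gives $\widehat h(\chi)=r(\pm2^{r+i}+z)$. Here $z=0$ if $i\ne0$, and $z=\eta(Y)-\sum_j\eta(Y_j)$ if $i=0$. In both cases $z$ is divisible by $2^{2r}$. So $\widehat h(\chi)/r$ has $2$-adic valuation $r+i$.
\end{proof}

We fix the following setup for the rest of the section. Let $V_0$ have dimension $2$ or $3$, let $J$ be large, and let
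\[
V=V_0\oplus\spn(u_1,v_1,\dots,u_J,v_J),\qquad \dim V=\dim V_0+2J .
\]
All implied constants are absolute. Choose a $2$-dimensional subspace $V_1\subset V_0$ and a vector $0\ne e\in V_1$. Put $V_{j+1}=V_j\oplus\spn(u_j,v_j)$, so that $\dim V_j=2j$. For $1\le j\le J$ let $\beta_j$ now denote a bent function on $V_j$, and let $D_j^\pm\subset V_j$ be the set where it equals $\pm1$. Define
\begin{align*}
S_1&:=\{e\}\cup\bigcup_{j=1}^J\bigl((u_j+D_j^+)\cup(v_j+D_j^+)\bigr),\\
S_2&:=\bigcup_{j=1}^J\bigl((u_j+D_j^+)\cup(v_j+D_j^-)\bigr).
\end{align*}
Both unions are disjoint and do not contain $0$.

Next, write $V=V_0\oplus Y\oplus Y'$ with $Y$ as in Lemma \ref{lem:label}. Then $\dim Y'=2\ell$ with $\ell=J-O(1)$. Let $F\colon V\to\{\pm1\}$ be the product of $h$ and a bent function on $Y'$, and put $S_3:=F^{-1}(-1)$.

Let $X$ be the graph on $V\times\{1,2\}$ in which $(x,i)$ is adjacent to $(y,i)$ if $x+y\in S_i$, and $(x,1)$ is adjacent to $(y,2)$ if $x+y\in S_3$. As usual, the characters of $V$ decompose its adjacency matrix into the blocks
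\[
\begin{pmatrix}\chi(S_1)&\chi(S_3)\\ \chi(S_3)&\chi(S_2)\end{pmatrix}.
\]
Let $\phi_\chi(t)$ be the characteristic polynomial of this block, and put
\[
s_\chi=\chi(S_1)+\chi(S_2),\qquad d_\chi=\chi(S_1)-\chi(S_2),\qquad b_\chi=\chi(S_3).
\]
The roots of $\phi_\chi$ add up to $s_\chi$, and its discriminant is $\Delta_\chi=d_\chi^2+4b_\chi^2$.

\begin{lem}
\label{lem:decode}
We have $|d_\chi|<2^{J+1}$ and $s_\chi\equiv d_\chi\equiv-\chi(e)\pmod4$. The character $\chi$ is determined by $\chi|_{V_0}$, $s_\chi$ and $d_\chi$.
\end{lem}
\begin{proof}
The numbers $\gamma_j=\widehat{\beta_j}(\chi|_{V_j})=\pm2^j$ and $\delta_j=\chi(V_j)\in\{0,4^j\}$ depend only on $\chi|_{V_j}$. From $2\chi(D_j^\pm)=\delta_j\pm\gamma_j$ we get
\begin{align*}
d_\chi&=\chi(e)+\sum_{j=1}^J\chi(v_j)\gamma_j,\\
s_\chi&=\chi(e)+\sum_{j=1}^J\bigl(\chi(u_j)(\delta_j+\gamma_j)+\chi(v_j)\delta_j\bigr).
\end{align*}
In both sums the $j$-th term is an odd multiple of $2^j$. The first two claims follow.

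Let $\chi,\chi'$ agree on $V_0$ and have the same $s$ and $d$. Assume inductively that they agree on $V_j$. Then the terms with index less than $j$ agree. The terms with index greater than $j$ agree modulo $2^{j+2}$. The first equation gives
\[
(\chi(v_j)-\chi'(v_j))\,\gamma_j\equiv0\pmod{2^{j+2}},
\]
so $\chi(v_j)=\chi'(v_j)$. The second now gives
\[
(\chi(u_j)-\chi'(u_j))(\delta_j+\gamma_j)\equiv0\pmod{2^{j+2}},
\]
so $\chi(u_j)=\chi'(u_j)$. Hence the two characters agree on $V_{j+1}$, and finally on $V_0+V_{J+1}=V$.
\end{proof}

\begin{lem}
\label{lem:disc}
Let $J$ be sufficiently large and $\chi\ne1$. Then $\phi_\chi$ is irreducible over $\Q$. If $\Delta_{\chi'}=\Delta_\chi$ for a character $\chi'$, then $\chi'|_{V_0}=\chi|_{V_0}$ and $d_{\chi'}=d_\chi$.
\end{lem}
\begin{proof}
Since $\chi\ne1$, we have
\[
2b_\chi=-\widehat F(\chi)=\pm2^\ell\,\widehat h(\chi|_{V_0\oplus Y})\ne0 .
\]
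So $\Delta_\chi\equiv d_\chi^2\pmod{4^\ell}$ and $\sqrt{\Delta_\chi}=O(2^\ell)$. In particular $\sqrt{\Delta_\chi}<4^{\ell-1}$ for large $J$.

We use the following fact. If $x,y$ are odd integers with $|x|,|y|<4^{\ell-1}$ and $x^2\equiv y^2\pmod{4^\ell}$, then $|x|=|y|$. Indeed, one of $x\pm y$ is not divisible by $4$. So the other is divisible by $4^\ell/2$ and must be zero.

If $\Delta_\chi$ were a square, the fact would give $\Delta_\chi=d_\chi^2$, contradicting $b_\chi\ne0$. So $\phi_\chi$ is irreducible.

Now let $\Delta_{\chi'}=\Delta_\chi$. For the trivial character we have $b_1=|V|/2+O(2^\ell)$, hence $\chi'\ne1$. The fact gives $|d_{\chi'}|=|d_\chi|$, and therefore $|b_{\chi'}|=|b_\chi|$. By Lemma \ref{lem:label} the two characters agree on $V_0$. So the odd numbers $d_\chi$ and $d_{\chi'}$ are congruent modulo $4$ by Lemma \ref{lem:decode}, and hence they are equal.
\end{proof}

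\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
Let $\widetilde X=X\times K_2$ be the bipartite double cover of $X$. It has $4|V|$ vertices, and every large power of $2$ occurs for suitable $\dim V_0$ and $J$. Its characteristic polynomial is $\prod_\chi\phi_\chi(t)\phi_\chi(-t)$.

We first show that this polynomial has simple roots. Let $\chi\ne1$, and suppose that $\phi_\chi(t)$ has a common root with $\phi_{\chi'}(\varepsilon t)$ for some $\chi'$ and $\varepsilon=\pm1$. By irreducibility the two polynomials are equal, so $\Delta_{\chi'}=\Delta_\chi$ and $s_{\chi'}=\varepsilon s_\chi$. By Lemma \ref{lem:disc} the characters agree on $V_0$ and $d_{\chi'}=d_\chi$. The odd numbers $s_\chi$ and $s_{\chi'}$ are then congruent modulo $4$, so $\varepsilon=1$. Now Lemma \ref{lem:decode} gives $\chi'=\chi$.

It remains to consider the factor $\phi_1(t)\phi_1(-t)$. Since $|V|\ge4^{J+1}$, we have
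\[
|S_1|,\,|S_2|\le |V|/3+O(2^J),\qquad\text{whereas}\qquad |S_3|=|V|/2+O(2^J).
\]
So the two roots of $\phi_1$ have a negative product. Their sum $s_1$ is odd and thus non-zero. Hence these roots and their negatives are four different numbers, and $\widetilde X$ has simple eigenvalues.

The group $V\times\F_2$ acts on $\widetilde X$ by automorphisms, with two orbits on the vertices. Every vertex has a neighbour in the other orbit. So the group permutes the connected components transitively. Since the eigenvalues are simple, there is only one component.

For the same reason, every automorphism maps each eigenvector $x$ to $\pm x$. So $x^2$ is constant on the two orbits, and $\dim W(\widetilde X)\le2$. The degrees on the two orbits differ by the odd number $d_1$. Hence $\dim W(\widetilde X)=2$ by Remark \ref{rem:basic}(i).
\end{proof}

\begin{rem}
The following table collects the bounds on the least rank of the average mixing matrix among graphs on $n\ge3$ vertices.

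\medskip
\begin{center}
\begin{tabular}{l|c|c}
class & lower bound & upper bound\\
\hline
trees & $(n+2)/4$ & $(3/10+o(1))n$\\
connected bipartite graphs, $n=2^m$ large & $2$ & $2$
\end{tabular}
\end{center}
\medskip

\noindent
We do not know whether $f(n)/n$ converges, and we do not claim that either of the constants $1/4$ and $3/10$ is optimal.
\end{rem}

\end{document}
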